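\documentclass{siamltex}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{A short proof of convergence in strongly monotone systems with an increasing first integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of M.~Banaji and D.~Angeli about local semiflows on a proper cone $Y \subset \mathbb{R}^n$ which are strongly monotone with respect to a proper cone $K \supset Y$ and conserve a $K$-increasing function $H$. Maximising $H$ over the lower bounds of a compact invariant set shows that the set has a least element. It follows at once that bounded orbits converge and that the equilibria are totally ordered. No fixed point theorem or Liapunov function is needed. We also show that an equilibrium attracts every orbit on its level set which exists for all positive time, whereas the original argument covers only bounded orbits. An example in three dimensions shows that the remaining possibility, escape to infinity in finite time, does occur.
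\end{abstract}

\section{Introduction}

A dynamical system which preserves a partial order has restricted asymptotic behaviour \cite{hirschsmith,smith}, and the restrictions become severe if the system also conserves an increasing function. Mierczy\'nski \cite{mier87} proved that bounded orbits converge in strictly cooperative systems with such a first integral. Convergence of precompact orbits has also been obtained in abstract ordered spaces \cite{arino,ohm}. With chemical reaction networks in mind, Banaji and Angeli \cite{ba} extended Mierczy\'nski's theorem to the case where the state space is any proper cone $Y$ and the order comes from any proper cone $K \supset Y$. Their theorem is the subject of this paper.

In this generality $Y$ need not be a lattice, and the level sets of the integral need be neither convex nor bounded. The proof in \cite{ba} runs to more than thirty lemmas. It shows that certain portions of level sets are topological balls, finds equilibria in them by a fixed point theorem, proves that the equilibria form an ordered curve, and builds a Liapunov function from this curve. The later treatments \cite{bm,db} keep the Liapunov function and are confined to linear integrals. Moreover, as explained in \cite[section~2]{bm}, the argument of \cite{ba} shows only that an equilibrium attracts the {\em bounded} orbits on its level set, and the addendum \cite{addendum} left open whether boundedness can be dropped. For $C^1$ cooperative irreducible systems on open, order-convex sublattices of $\mathbb{R}^n$, attraction of a whole level set was proved in \cite[Theorem~10]{mier95} using a contracting Finsler structure, provided that all solutions on the level set exist for all positive time.

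Our proof starts from a familiar idea. On a lattice one can compare an $\omega$-limit set with the orbit of its infimum or supremum, as is done in \cite{leenheer} following Jiang \cite{jiang}. In the same way, the proof of \cite[Theorem~10]{mier95} excludes two equilibria on one level set by following the orbit of their supremum. We observe that the lattice is unnecessary: {\em any lower bound at which the first integral is largest} can take the place of the infimum. Together with two elementary estimates, this gives the theorem of \cite{ba}, including attraction without a boundedness assumption. An example then shows that orbits which cease to exist in finite time must be excluded, which completes the answer to the question in \cite{addendum}.

\section{The main result}

The hypotheses are exactly those of \cite{ba}. A cone in $\mathbb{R}^n$ is called {\bf proper} if it is closed, convex and pointed and has interior points. Fix proper cones $Y \subset K \subset \mathbb{R}^n$, and let $K^*$ be the dual cone of $K$. We write $x \leq y$, $x < y$ and $x \ll y$ when $y-x$ belongs to $K$, $K\backslash\{0\}$ and $\mathrm{int}(K)$ respectively. Let $F$ be a locally Lipschitz vector field such that
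\begin{equation}
\label{eqsys}
\dot x = F(x)
\end{equation}
generates a local semiflow $\phi$ on $Y$. We make two assumptions:
\begin{enumerate}
\item {\bf Strong monotonicity.} If $x < y$, then $\phi_t(x) \ll \phi_t(y)$ at each $t > 0$ for which both sides exist.
\item {\bf An increasing first integral.} There is a $C^1$ function $H: Y \to \mathbb{R}$ with $\langle \nabla H, F\rangle = 0$ and $\nabla H \in \mathrm{int}(K^*)$ throughout $Y$.
\end{enumerate}
Normalise $H$ so that $H(0) = 0$, and put $M \equiv \sup_Y H \in (0, \infty]$.

\vspace{0.25cm}
\begin{definition}
The {\bf level sets} of $H$ are denoted by $S(0,h) \equiv H^{-1}(h)$, and the set of {\bf equilibria} in $Y$ by $E$.
\end{definition}
\vspace{0.25cm}

\begin{definition}
The {\bf orbit} of $x \in Y$ is the solution $\phi_t(x)$ on its maximal forward interval of existence $[0, \tau)$. It is {\bf complete} if $\tau = \infty$.
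\end{definition}
\vspace{0.25cm}

\begin{theorem}
\label{mainthm}
There is a number $M' \in (0, M]$ with the following properties.
\begin{enumerate}
\item If $0 \leq h < M'$, then there is exactly one equilibrium in $S(0,h)$, and every complete orbit in $S(0,h)$ converges to it.
\item If $M' \leq h < M$, then there is no equilibrium in $S(0,h)$, and no orbit in $S(0,h)$ is bounded.
\end{enumerate}
\end{theorem}
\vspace{0.25cm}

{\bf Remark.} The statement in \cite{ba} does not contain the word ``complete''. Only for a complete orbit does convergence as $t \to \infty$ have a meaning, and Theorem~\ref{mainthm} covers each such orbit, whatever the other orbits do. In particular it covers all bounded orbits. If the statement in \cite{ba} is read as asserting in addition that all orbits with $H < M'$ are complete, then that assertion is false: see section~\ref{secexample}.

{\bf Summary of the arguments.} The key step is Lemma~\ref{least}, which says that compact invariant sets have least elements. Applied to a pair of equilibria it orders them, and applied to an $\omega$-limit set it gives convergence. After this we only have to decide which orbits are bounded. Boundedness always passes downwards in the order (Lemma~\ref{below}), and it passes upwards across a small enough increment of $H$ (Lemma~\ref{above}). One step upwards from an equilibrium gives equilibria on higher level sets. Finitely many steps from $0$ to $x$ give attraction.

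\section{Preliminaries}

{\bf Terminology.} A set $X \subset Y$ is {\bf invariant} if its points have complete orbits and $\phi_t(X) = X$ for all $t \geq 0$. We use the following basic facts.
\begin{enumerate}
\item[{\bf O1}] $H$ is constant on orbits, and $x < y$ implies $H(x) < H(y)$, as is seen by integrating $\nabla H$ along the segment from $x$ to $y$. In particular $S(0,0) = \{0\}$, and so $0 \in E$.
\item[{\bf O2}] A bounded orbit is complete, and its $\omega$-limit set is nonempty, compact and invariant. This is standard for a locally Lipschitz differential equation on a closed, forward invariant set, and does not involve monotonicity.
\end{enumerate}

\vspace{0.25cm}
\begin{lemma}
\label{below}
There is a constant $\kappa \geq 1$ such that $|x| \leq \kappa |y|$ whenever $x, y \in Y$ and $x \leq y$. For such $x$ and $y$, if the orbit of $y$ is complete (respectively, bounded), then so is that of $x$.
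\end{lemma}
\begin{proof}
Take a unit vector $g \in \mathrm{int}(K^*)$, and let $m \in (0,1]$ be the minimum of $\langle g, \cdot\rangle$ over the unit vectors of $K$. Then $m|x| \leq \langle g, x\rangle \leq \langle g, y\rangle \leq |y|$, so we can take $\kappa = 1/m$. By monotonicity, $|\phi_t(x)| \leq \kappa|\phi_t(y)|$ as long as both orbits exist. Together with {\bf O2}, this gives the second claim.
\end{proof}

\vspace{0.25cm}
The next lemma is a uniform version of an estimate in \cite[section~3]{ba}.

\vspace{0.25cm}
\begin{lemma}
\label{above}
For each $R \geq 0$ there is a $\delta(R) > 0$ such that, for $p, q \in Y$,
\[
|p| \leq R, \quad p \leq q, \quad H(q) - H(p) < \delta(R) \qquad \Longrightarrow \qquad |q - p| < 1.
\]
\end{lemma}
\begin{proof}
The pairs $(p,q) \in Y \times Y$ with $|p| \leq R$, $p \leq q$ and $|q-p| = 1$ form a nonempty compact set. By {\bf O1}, $H(q) - H(p)$ has a positive minimum $\delta(R)$ on this set. Now suppose that $|p| \leq R$, $p \leq q$ and $|q-p| \geq 1$. The point $q' = p + (q-p)/|q-p|$ lies in $Y$ by convexity, and $p \leq q' \leq q$. Hence $H(q) - H(p) \geq H(q') - H(p) \geq \delta(R)$.
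\end{proof}

\section{Main results}

We begin with the only step which needs monotonicity to be strong.

\vspace{0.25cm}
\begin{lemma}
\label{least}
Every nonempty, compact, invariant set $X \subset Y$ has a least element.
\end{lemma}
\begin{proof}
The set of lower bounds
\[
B \equiv \{z \in Y \,|\, z \leq x \mbox{ for all } x \in X\}
\]
contains $0$, is closed, and is bounded by Lemma~\ref{below}. Let $z$ maximise $H$ on $B$. We claim that $z \in X$.

If not, then $z < x$ for all $x \in X$. Fix $t > 0$ such that $w \equiv \phi_t(z)$ exists. By strong monotonicity and the identity $\phi_t(X) = X$, the compact set $X - w$ lies in $\mathrm{int}(K)$. So $X - w - u \subset K$ for a sufficiently small nonzero $u \in Y$. As $Y$ is a convex cone, $w + u \in Y$, and thus $w + u \in B$. But $H(w+u) > H(w) = H(z)$ by {\bf O1}, contrary to the choice of $z$.
\end{proof}

\vspace{0.25cm}
\begin{lemma}
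\label{converge}
{\rm (i)} If $c', c \in E$ and $H(c') \leq H(c)$, then $c' \leq c$. In particular, no level set contains two equilibria.
{\rm (ii)} Every bounded orbit converges to an equilibrium on its own level set.
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{least}, $\{c, c'\}$ has a least element, and {\bf O1} excludes $c < c'$.

(ii) By {\bf O2} and Lemma~\ref{least}, the $\omega$-limit set has a least element $c$. It lies in the level set of the orbit, so by {\bf O1} it contains no point $x > c$, and therefore equals $\{c\}$. Thus the orbit converges to $c$, and $c \in E$ by invariance.
\end{proof}

\vspace{0.25cm}
To find an equilibrium on a level set it is now enough to find a bounded orbit there.

\vspace{0.25cm}
\begin{lemma}
\label{interval}
$H(E) = [0, M')$ for some $M' \in (0, M]$.
\end{lemma}
\begin{proof}
Given $c \in E$, choose $y \in Y$ with $y > c$, so close to $c$ that $H(y) - H(c) < \delta(|c|)$. Lemma~\ref{above}, with $p = c$ and $q = \phi_t(y)$, shows that the orbit of $y$ is bounded. By Lemma~\ref{below}, so is the orbit of $sy$ for each $s \in [0,1]$. Hence $H(sy) \in H(E)$ by Lemma~\ref{converge}(ii), and so $[0, H(y)] \subset H(E)$, where $H(y) > H(c)$. As $0 \in E$ and $c \in E$ was arbitrary, $H(E)$ is an interval with least element $0$ and no greatest element.
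\end{proof}

\vspace{0.25cm}
\begin{lemma}
\label{bounded}
Let $c \in E$, and let $x \in Y$ satisfy $H(x) = H(c)$. If the orbit of $x$ is complete, then it is bounded.
\end{lemma}
\begin{proof}
Put $R = \kappa|c| + 1$. By uniform continuity of $H$ on the segment from $0$ to $x$, there is an $N$ such that the points $x_k \equiv (k/N)x$ satisfy
\[
H(x_{k+1}) - H(x_k) < \delta(R), \qquad k = 0, \ldots, N-1.
\]
Since $0 = x_0 \leq x_1 \leq \cdots \leq x_N = x$, all of these points have complete orbits by Lemma~\ref{below}. We show by induction that the orbits are bounded, starting from the equilibrium $x_0$.

Suppose that $k < N$ and that the orbit of $x_k$ is bounded. By Lemma~\ref{converge} it converges to an equilibrium $c_k \leq c$, and $|c_k| \leq \kappa|c| < R$. So $|\phi_t(x_k)| \leq R$ for all large $t$. For these $t$, Lemma~\ref{above} with $p = \phi_t(x_k)$ and $q = \phi_t(x_{k+1})$ gives $|\phi_t(x_{k+1})| < R+1$. Hence the orbit of $x_{k+1}$ is bounded.
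\end{proof}

\vspace{0.25cm}
{\em Proof of Theorem~\ref{mainthm}}. Take $M'$ from Lemma~\ref{interval}. If $0 \leq h < M'$, then $S(0,h)$ contains an equilibrium, which is unique by Lemma~\ref{converge}(i). Each complete orbit in $S(0,h)$ is bounded by Lemma~\ref{bounded}, and so converges to this equilibrium by Lemma~\ref{converge}(ii). If $M' \leq h < M$, then $S(0,h)$ contains no equilibrium, and hence, by Lemma~\ref{converge}(ii), no bounded orbit. $\square$

\section{An example}
\label{secexample}

We show that ``complete'' cannot be deleted from Theorem~\ref{mainthm}. The idea is to take a linear system with an orbit which leaves the unit cube, and then to stretch the cube onto the orthant. Let $Y = K = \mathbb{R}^3_{\geq 0}$, and consider
\begin{equation}
\label{eqexample}
\dot x_i = (1+x_i)^2 (Az)_i, \qquad z_i \equiv \frac{x_i}{1+x_i}, \qquad
A \equiv \left(\begin{array}{rrr} -2 & 1 & 4\\ 1 & -2 & 1\\ 1 & 1 & -5 \end{array}\right),
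\end{equation}
with $H(x) \equiv z_1 + z_2 + z_3$.

\vspace{0.25cm}
\begin{theorem}
System (\ref{eqexample}) satisfies the assumptions of Theorem~\ref{mainthm}. Its level set $S(0, 9/5)$ contains both an equilibrium and an orbit which escapes to infinity in finite time.
\end{theorem}
\begin{proof}
The vector field is smooth near $Y$. The map $x \mapsto z$ is a diffeomorphism from $Y$ onto $[0,1)^3$ which, like its inverse, preserves $<$ and $\ll$. It transforms (\ref{eqexample}) into $\dot z = Az$. All entries of $A + 6I$ are positive, and hence so are those of $\exp(tA)$ for $t > 0$. Thus (\ref{eqexample}) generates a strongly monotone local semiflow on $Y$. Each column of $A$ sums to zero, so $H$ is a first integral, and $\partial H/\partial x_i = (1+x_i)^{-2} > 0$.

The point $x = (9, 3/2, 3/7)$ corresponds to $z = (9,6,3)/10 \in \ker A$, and so is an equilibrium in $S(0, 9/5)$. The point $x = (9,0,9)$ lies on the same level set, and substitution confirms that the corresponding solution of $\dot z = Az$ is
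\[
z(t) = \frac{1}{10}\left(9 + 6s - 6s^2,\;\; 6 - 6s,\;\; 3 + 6s^2\right), \qquad s = \exp(-3t).
\]
The coordinates $z_2$ and $z_3$ stay in $[0, 9/10]$, while $z_1$ starts at $9/10$ and equals $21/20$ when $s = 1/2$. So there is a first time $\tau < \infty$ at which $z_1 = 1$, and $x_1 = z_1/(1-z_1) \to \infty$ as $t \uparrow \tau$.
\end{proof}

\section{Concluding remarks}

The question raised in \cite{addendum} thus has a two-part answer. An orbit which shares its level set with an equilibrium may be unbounded, even for a smooth, strictly cooperative system on the orthant. However, this can happen only through blow-up in finite time. If all solutions exist for all positive time, then every equilibrium attracts the whole of its level set, whether or not that set is bounded.

Differentiability of $H$ entered the proof only through {\bf O1}. Theorem~\ref{mainthm} therefore remains true, with the same proof, for any continuous $H$ which is constant on orbits and satisfies $H(x) < H(y)$ whenever $x < y$.

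\end{document}
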